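# Resolving nondeterminism: periodic for one counter, uncomputable for one stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** An automaton is history-deterministic (HD) if a strategy, called a resolver, can make its nondeterministic choices online without losing any accepted word. We show that some HD context-free language is not accepted by any pushdown automaton that has a computable resolver. We also show that equivalence of HD pushdown automata is undecidable. In contrast, every HD one-counter automaton, with unrestricted zero tests, has an ultimately periodic resolver. It can be determinised with a single-exponential blow-up, and equivalence is decidable. These results answer three questions of Guha, Jecker, Lehtinen and Zimmermann, and settle a question and a conjecture of Prakash and Thejaswini.

## 1. Introduction

### Previous results

**Pushdown automata (PDA).** Guha, Jecker, Lehtinen and Zimmermann [GJLZ] showed that HD-PDA are more expressive than deterministic PDA, while universality and games remain decidable. They also gave an HD-PDA whose resolvers cannot be implemented by pushdown transducers. They left three questions open, among others:

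1. Does every HD-PDA have a computable resolver?
2. Is every HD context-free language accepted by *some* PDA with a pushdown resolver?
3. Is equivalence of HD-PDA decidable, as it is for deterministic PDA by Sénizergues' theorem [Sén]?

**One-counter automata (OCA).** Prakash and Thejaswini [PT] studied one-counter *nets*, which have no zero test. They converted HD nets to deterministic OCA with a doubly exponential bound, and conjectured that one exponential suffices. Bose, Purser and Totzke [BPT] showed that the zero test in the resulting automaton cannot be avoided.

For OCA with zero tests, [PT] proved that history-determinism is undecidable, and asked whether HD-OCA are more expressive than deterministic OCA. Their method for nets relies on the effective semilinearity of simulation, which fails with zero tests.

### New results

All three pushdown questions have negative answers. Below, *real-time* means without ε-transitions, and *one-turn* means that the stack never grows after it has shrunk.

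**Theorem 1.** Let $A_1,A_2\subseteq\mathbb N$ be disjoint and recursively enumerable. There is a language $L$, accepted by an HD-PDA, such that every resolver of every PDA accepting $L$ computes a set separating $A_1$ from $A_2$.

In particular, some HD context-free language is not accepted by any PDA with a computable resolver. There is also a real-time one-turn HD-PDA with no computable resolver.

**Theorem 2.** Equivalence of HD-PDA is undecidable, even for real-time one-turn automata given together with polynomial-time resolvers.

With a counter in place of the stack, both conclusions are reversed. As in [PT], our OCA are real-time and have counter updates in $\{-1,0,1\}$. We make no claim about OCA with ε-transitions.

**Theorem 3.** For every HD-OCA with $k$ states there are $N^*,P^*\le 2^{O(k^4)}$ and a resolver whose choice in configuration $(q,n)$ depends only on $q$, the next letter, $\min(n,N^*)$ and $n\bmod P^*$. Hence there is an equivalent deterministic OCA with $2^{O(k^4)}$ states.

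This answers the question of [PT] and proves their conjecture, even in the presence of zero tests. Section 6 shows that determinisation is effective, that equivalence of HD-OCA is in EXPTIME, and that a blow-up of $2^{\Omega(\sqrt{k\log k})}$ is necessary already for nets.

### Methods and credit

Section 3 uses the encoding of counter machines from Almagor, Boker and Kupferman's proof [ABK] of Krob's undecidability theorem for tropical automata [Kro]. Evaluating a weighted automaton while popping a stack is an idea used for pushdown games in [CV]. To obtain a statement about *every* automaton for a language, we add a lexicographic tie that forces the resolver to commit early. We analyse it by an interchange argument in the style of [ORW].

For Theorem 3, we measure how soon a configuration behaves differently from a finite automaton. This idea comes from equivalence checking [Jan, BGJ]. We use two one-sided versions of this distance, each monotone under language inclusion. They confine all undecided comparisons to strips of bounded width. A counting argument then finds a cut of polynomial size through these strips.

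## 2. Definitions

We use the PDA model of [GJLZ]. A transition reads a letter or ε and replaces the top stack symbol by at most two symbols. The bottom symbol is never removed, and acceptance is by final state. We write $L(c)$ for the language accepted from a configuration $c$, and $u^{-1}L=\{w:uw\in L\}$.

A *resolver* maps the run so far and the next input letter to a transition. On every word of the automaton's language $L$, it must produce an accepting run without trailing ε-transitions. The automaton is *HD* if it has a resolver.

Suppose $u$ is a prefix of a word of $L$. The resolver reaches a configuration $c(u)$ immediately after reading $u$, and this configuration does not depend on the rest of the input. Therefore
$$L(c(u))=u^{-1}L. \tag{1}$$

An OCA has states $Q$, final states $F$, configurations $(q,n)\in Q\times\mathbb N$ and initial configuration $(q_0,0)$. We call $n$ the *level*. There is one set of transitions for level zero and another, the *positive* transitions, for all other levels. Each transition reads one letter and changes the level by at most one.

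## 3. One stack

### 3.1 Comparable languages whose order is uncomputable

Let $M$ be a deterministic two-counter machine with transition set $T$ and two halting states $h_1,h_2$. Each transition performs $\mathrm{inc}_i$, $\mathrm{dec}_i$ or $\mathrm{zero}_i$, with $i\in\{1,2\}$. A decrement requires a positive counter, and $\mathrm{zero}_i$ requires counter $i$ to be zero.

Let $H_j$ be the set of $n$ such that $M$, started with counters $(n,0)$, halts in $h_j$. The sets $H_1$ and $H_2$ are disjoint. By Minsky's simulation [Min], whether $0\in H_1$ is undecidable given $M$. Also, for disjoint recursively enumerable $A_1,A_2$ we can choose $M$ with
$$2^a\in H_j\iff a\in A_j. \tag{2}$$

Let $I$ be a new symbol that acts as $\mathrm{inc}_1$. For a word $v$ over $T\cup\{I\}$, let $\delta_i(v)$ be its number of increments of counter $i$ minus its number of decrements. A *test* of $v$ is one of the following:

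- the trivial test, with value $0$;
- a counter $i$ and a nonempty prefix $v'$, with value $-\delta_i(v')$;
- a counter $i$ and a prefix $v'$ ending in a $\mathrm{zero}_i$ transition, with value $+\delta_i(v')$.

Let $e(v)\ge0$ be the greatest value of a test. Then $e(v)=0$ exactly when the counter operations of $v$ can be executed from $(0,0)$.

For $w\in T^*$ and $j\in\{1,2\}$, put $\beta_j(w)=1$ if $w$ is a path from the initial state to $h_j$ in the control graph of $M$. Otherwise put $\beta_j(w)=0$. Let $\beta_0=0$. For $j\in\{0,1,2\}$ define
$$K_j(n)=\bigl\{\,w\#b^t:\ w\in T^*,\ \ t\le 2|I^nw|+\max\bigl(e(I^nw),\beta_j(w)\bigr)\bigr\}.$$

The term $\beta_j(w)$ changes the maximum exactly when $\beta_j(w)=1$ and $e(I^nw)=0$. This says that $w$ is a computation from $(n,0)$ ending in $h_j$. Thus, for $j=1,2$,
$$K_0(n)\subseteq K_j(n),\quad\text{with strict inclusion if and only if } n\in H_j. \tag{3}$$
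In particular, $K_1(n)$ and $K_2(n)$ are always comparable under inclusion.

**Lemma 4.** From $M$ one can construct a real-time one-turn PDA with states $s_0,s_1,s_2$ that accepts $K_j(n)$ from state $s_j$ with stack $I^n$. From these configurations it has a polynomial-time resolver.

*Proof.* The automaton pushes $w$ and computes $\beta_j(w)$ in its finite control. On reading $\#$, its stack holds $v=I^nw$. It chooses a counter $i$ and a sign. It then pops $v$ while reading $b$'s, and all states of this phase are final.

At first it reads two $b$'s per stack symbol. It may *switch* once, when it starts processing a symbol. If the sign is $+$, that symbol must be a $\mathrm{zero}_i$ transition. From the switch on, it reads $2\pm\delta_i(\tau)\in\{1,2,3\}$ letters for each symbol $\tau$. It blocks when it reaches the bottom symbol.

These choices correspond exactly to the tests of $v$, with no switch giving the trivial test. A test of value $d$ allows up to $2|v|+d$ letters $b$. If $\beta_j(w)=1$, the automaton has one further option: read one $b$ and then two per symbol. So it accepts $K_j(n)$.

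When $\#$ is read, the resolver knows $v$. It computes a best option and follows it. ∎

**Proof of Theorem 2.** Start this automaton with $n=0$, once in $s_0$ and once in $s_1$. By (3), the two languages are equal if and only if $0\notin H_1$. ∎

From now on fix $M$ satisfying (2).

**Proof of the last sentence of Theorem 1.** Consider the automaton that reads and pushes $I^n$, and on a separator $\diamond$ moves to $s_1$ or $s_2$. It is HD, because a resolver can choose a larger of the two comparable languages. By (1) and (3), every resolver chooses $s_j$ when $n\in H_j$. So every resolver computes a separator of $A_1$ and $A_2$. Now take these sets to be recursively inseparable. ∎

*Remark.* The same idea applies to Parikh automata, where it is asked whether resolvers can be implemented by deterministic Parikh automata [EGG+]. Read $I^n\diamond w$, choose $j$ at $\diamond$, and count increments and decrements up to a nondeterministically chosen point. Accept if that prefix gives a positive test or if $\beta_j(w)=1$. Stopping at the first positive test resolves the second choice. The languages for $j=1,2$ are ordered as in (3). So this automaton is HD and has no computable resolver.

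### 3.2 Forcing every automaton to choose

Another PDA for the preceding language could postpone the choice of $j$ until it reads $\#$. We now modify the language to prevent this.

Order $\{0,1\}^*$ lexicographically, with proper prefixes smaller. Write $y^R$ for the reversal of $y$, and put
$$u(n,y_1,y_2,z)=I^n\diamond y_1^R\diamond y_2^R\diamond z\,\diamond .$$
Let $L$ consist of the words $u(n,y_1,y_2,z)\,s$, with $y_1,y_2,z\in\{0,1\}^*$ and $s\in(T\cup\{\#,b\})^*$, such that for some $j\in\{1,2\}$
$$z<y_j,\qquad\text{or}\qquad z=y_j\ \text{ and }\ s\in K_j(n).$$
We will use the following quotients:
$$u(n,y_1,y_2,z)^{-1}L=\begin{cases}\emptyset& \text{if } z>\max(y_1,y_2),\\ K_j(n)&\text{if } z=y_j>y_{3-j},\\ K_1(n)\cup K_2(n)&\text{if } z=y_1=y_2.\end{cases} \tag{4}$$

**Lemma 5.** $L$ is accepted by an HD-PDA.

*Proof.* The automaton pushes its input up to the third separator and then chooses $j$. If $j=1$, it removes $\diamond y_2^R$ by ε-moves. It compares $z$ with $y_j$ by popping.

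- If $z<y_j$, it accepts every well-formed continuation.
- If $z>y_j$, it blocks.
- If $z=y_j$, it pops down to $I^n$ by ε-moves and enters $s_j$.

The resolver chooses the $j$ with the larger $y_j$. If $y_1=y_2$, it chooses a $j$ with $K_j(n)\supseteq K_{3-j}(n)$. In both cases the chosen branch accepts everything that the other branch accepts. Later choices are resolved by Lemma 4. ∎

Now fix *any* PDA $\mathcal P$ accepting $L$, and any resolver for it. Let $c(n,y)$ be the configuration that the resolver reaches on $u(n,y,y,y)$. It is defined because $\#\in K_0(n)$, so that $u(n,y,y,y)\#\in L$.

A *$j$-certificate for $n$* consists of a word $y$ and a run of $\mathcal P$ that ends in $c(n,y)$ and reads some $u(n,y_1,y_2,z)$ with $z=y_j>y_{3-j}$. This run need not follow the resolver.

If a $j$-certificate exists, then (1) and (4) give
$$K_1(n)\cup K_2(n)=L(c(n,y))\subseteq K_j(n).$$
By (3), a $j$-certificate therefore proves that $n\notin H_{3-j}$.

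**Lemma 6.** Every $n$ has a 1-certificate or a 2-certificate.

*Proof.* Fix $n$ and let $m$ be large. For each $y\in\{0,1\}^m$, take the resolver's accepting run on $u(n,y,y,y)\#$. Extend it by ε-moves through a fresh state that empty the stack, including the bottom symbol. Call the result $\rho_y$. *Mark* the $3m$ input positions in the three binary blocks.

A *segment* of a run starts at some configuration and ends when the stack first becomes lower than it was there. Its *type* consists of its first state, its first top symbol and its last state. Replacing a segment by another of the same type gives a run, and leaves all configurations after the segment unchanged.

The whole run $\rho_y$ is a segment. Every segment consists of one transition followed by at most two segments. Starting from the whole run, repeatedly descend to the subsegment that reads more marked positions, until at most $m$ are read. The resulting segment reads between $m/2$ and $m$ marked positions.

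There are $O(m^2)$ possibilities for its type and the interval of input positions that it reads. So there is a set $Y\subseteq\{0,1\}^m$ of size $\Omega(2^m/m^2)$ on which the type and the interval $J$ are constant.

For $1\le i\le m$, let the *pattern* of $i$ be the set of blocks whose copy of the $i$th bit of $y$ lies in $J$. Since $J$ contains at most $m$ marks, it cannot meet both block 1 and block 3. The possible nonempty patterns are therefore
$$\{1\},\quad\{2\},\quad\{3\},\quad\{1,2\},\quad\{2,3\}.$$
At least $m/4$ indices have a nonempty pattern. So some set $S$ of at least $m/20$ indices has a common nonempty pattern $\pi$. For large $m$ we have $|Y|>2^{m-|S|}$. Hence two distinct words $y,y'\in Y$ agree outside $S$.

Insert the chosen segment of $\rho_{y'}$ into $\rho_y$. This gives an accepting run on a word $u(n,y_1,y_2,z)\#$ in which the blocks in $\pi$ carry $y'$ and the other blocks carry $y$. Both words occur. By exchanging the roles of $y$ and $y'$ if necessary, we may assume that $z$ is the larger of the two.

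Since the word is accepted, (4) gives $z\le\max(y_1,y_2)$. So one of $y_1,y_2$ equals $z$ and the other is smaller.

In particular $\pi\ne\{3\}$. Thus $J$ meets block 1 or block 2. As it contains at most $m$ marks, it ends before the end of block 3. The new run is therefore in configuration $c(n,y)$ immediately after the last separator. Its prefix up to that point is a certificate. ∎

**Proof of Theorem 1.** With the resolver as an oracle we can compute each $c(n,y)$, so we can enumerate the certificates for $n$. By Lemma 6 we eventually find one, and we output its index $j$.

This total procedure outputs $j$ whenever $n\in H_j$. By (2), running it on $n=2^a$ separates $A_1$ from $A_2$. If these sets are recursively inseparable, the resolver is not computable. ∎

## 4. Winning times in one-counter games

A *one-counter game* has a set $S$ of $m$ states, some of which are targets. Its positions are the pairs $(s,n)\in S\times\mathbb N$. Each state has one nonempty family of *options* for level zero and another for positive levels. An option is a nonempty set of moves $(d,s')$, with $d\in\{-1,0,1\}$ and with $d\ge0$ at level zero.

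In each round Adam chooses an option and Eve chooses a move in it. Let $v(x)\in\mathbb N\cup\{\infty\}$ be the least number of rounds in which Adam can force a target from $x$. Then $v=0$ on targets, and elsewhere
$$v(x)=1+\min_{\text{options}}\ \max_{\text{moves}}\ v(x'). \tag{5}$$
For $x=(s,n)$ write $x+p=(s,n+p)$.

Semilinearity of $v$ can be deduced from results on one-counter energy games [AAH+]. We need explicit bounds, so we give a direct proof.

**Lemma 7.** There are positive integers $N,P,C\le2^{O(m^2)}$ with the following properties.

(a) Every state $s$ is either *short*, meaning that $v(s,n)$ is a constant less than $m$ for $n\ge m$, or *long*, meaning that $v(s,n)>n$ for all $n$.

(b) If $v(s,n)$ is finite, then $v(s,n)\le C(n+1)$.

(c) Every position $x$ of level $n\ge N$ has a *slope* $\alpha(x)=\alpha(x+P)$. Either $\alpha(x)=v(x)=\infty$, or
$$\alpha(x)\le C,\qquad P\alpha(x)\in\mathbb N,\qquad |v(x)-\alpha(x)n|\le C,\qquad v(x+P)=v(x)+P\alpha(x).$$

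*Proof.* Let $v_\infty(s)$ be the winning time in the finite game that ignores the counter and always uses the positive options. It is either less than $m$ or infinite. From level $n$, the two games agree for $n$ rounds. So $\min(v(s,n),n+1)=\min(v_\infty(s),n+1)$, which proves (a).

**Step 1: the winning region and low levels.** For $X\subseteq S$ and $h\ge0$, consider play from $(s,n+1)$, stopped as soon as the level is outside $\{n+1,\dots,n+h\}$. Adam wins if a target is visited before play stops, or if play stops at level $n$ with a state in $X$. Let $\Phi_h(X)$ be the set of states $s$ from which he wins. It does not depend on $n$.

We have $\Phi_0(X)=\emptyset$. Moreover, $\Phi_{h+1}(X)$ is the least set $Y$ that contains the targets and every state with a positive option all of whose moves $(d,s')$ satisfy
$$s'\in X\ \text{ if } d=-1,\qquad s'\in Y\ \text{ if } d=0,\qquad s'\in\Phi_h(Y)\ \text{ if } d=1.$$
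So the map $\Phi_h$ determines $\Phi_{h+1}$. These maps increase with $h$, and hence stabilise by $h^*=m2^m$. By finite branching, a forced win has bounded duration. Thus $\Phi=\Phi_{h^*}$ also describes the game without an upper limit.

The sets $W_n=\{s:v(s,n)<\infty\}$ satisfy $W_{n+1}=\Phi(W_n)$. They are therefore periodic from $N_0=2^m$ on, with some period $P_0\le2^m$.

We claim that Adam can win from each winning position $x$ of level $n\le N_0$ without exceeding level $N_0+h^*$. Use induction on $v(x)$, the case $v(x)=0$ being trivial.

- If $n=0$, one optimal round leads to level at most 1 and a smaller value.
- If $n>0$, put $X=\{s:v(s,n-1)<v(x)\}$. Optimal play shows that the state of $x$ is in $\Phi(X)$. So, within the height limit, Adam can reach a target or a position of level $n-1$ with a smaller value.

This proves the claim. A reachability game on a finite arena is won within as many rounds as it has positions. So all finite values at levels up to $N_0$ are at most $B=m(N_0+h^*+1)$.

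**Step 2: approximate linearity.** Form a finite mean-payoff game as follows.

- Its vertices are the classes $(s,n\bmod P_0)$ with $s$ long, $s\in W_n$ and $n>N_0$. There are at most $V=mP_0$ of them.
- Adam may use the options all of whose moves lead to winning positions. There is at least one such option.
- Eve may use the moves to long states. Every positive option of a long state contains such a move.
- A move $(d,s')$ pays Adam $-d$.

In a finite mean-payoff game every vertex has a value $\nu$, which both players can guarantee by positional strategies [EM]. Thus $\nu$ is the mean payoff of a cycle of at most $V$ rounds. Decomposing a play into cycles and a simple path gives two bounds on the total payoff of the first $t$ rounds. Adam's strategy keeps it at least $\nu t-2V$, and Eve's keeps it at most $\nu t+2V$.

Let $x$ be a position of level $n>N_0$ whose class is a vertex of value $\nu$.

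For a lower bound, let Adam play time-optimally against Eve's mean-payoff strategy. Above level $N_0$ he uses only permitted options and all states are long. So no target occurs before level $N_0$ is reached. Thus $n-N_0\le\nu t+2V$ for some $t\le v(x)$. This holds for arbitrarily large $n$ in the class, so $\nu>0$. Put $\alpha(x)=1/\nu\in[1,V]$. Then
$$v(x)\ge\alpha(x)(n-N_0-2V).$$

For an upper bound, let Adam follow his mean-payoff strategy until the level is $N_0$ or Eve moves to a short state. This takes at most $\alpha(x)(n-N_0+2V)+1$ rounds. He then wins within $B$ further rounds.

Give short states slope $0$ and losing positions slope $\infty$. Put $C=V(N_0+2V)+B+1=2^{O(m)}$. Every winning position of level $n>N_0$ now satisfies
$$|v(x)-\alpha(x)n|\le C. \tag{6}$$
Together with Step 1, this proves (b). Slopes depend only on the state and on $n\bmod P_0$. Finite slopes have denominators at most $V$, so distinct ones differ by at least $V^{-2}$.

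**Step 3: exact periodicity.** Put $N_1=N_0+V^2(2C+2V+2)$. For $n\ge N_1$, finite slopes $\alpha<\beta$ and $n',n''\in[n-1,n+1]$, we have
$$(\beta n''-C)-(\alpha n'+C)>1. \tag{7}$$

For a fixed state and residue, the *offset* $v(x)-\alpha(x)n$ takes at most $2CV+1$ values. So among the levels $N_1+iP_0$ there are two, $N<N+P\le2^{O(m^2)}$, at which every winning state has the same offset.

On levels at least $N$, define $v'(x)=v(x+P)-P\alpha(x)$ for winning $x$, and $v'(x)=\infty$ otherwise. Then $v'$ is nonnegative and satisfies (6). It equals $v$ at level $N$, at short states and at losing positions.

Every remaining position $x$ is winning, is not a target, and has level above $N$. On its successors $x'$, the functions $v'(x')$ and $v(x'+P)$ induce the same order. Indeed, by (7) different slopes decide both comparisons, and for equal finite slopes the two functions differ by the same constant.

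So a single successor $x^*$ attains the min–max in (5) for both functions. We have $v(x+P)=1+v(x^*+P)$, and (7) forces $\alpha(x^*)=\alpha(x)$. Subtracting $P\alpha(x)$ shows that $v'$ satisfies (5) at $x$.

Induction on $t$, using (5), now gives $\min(v,t)=\min(v',t)$ on all levels at least $N$. Hence $v'=v$, which proves (c). ∎

## 5. One counter: proof of Theorem 3

Let $\mathcal A$ be an HD-OCA with $k$ states. After adding a rejecting sink, we may assume that every configuration has a successor on every letter.

Call a configuration *good* if $\mathcal A$ has a resolver when started there. Call an $a$-move from $c$ to $c'$ *correct* if $c'$ is good and $L(c')=a^{-1}L(c)$. We use two standard facts (cf. [PT]).

- **(G1)** Every good configuration has a correct move on every letter. This follows from (1).
- **(G2)** Suppose that every $c$ in a set $E$ has, for every $a$, an $a$-successor in $E$ with language $a^{-1}L(c)$. Then every strategy using only such moves is a resolver from each $c\in E$. Indeed, after reading $w$ its configuration has language $w^{-1}L(c)$.

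It suffices to find an ultimately periodic strategy that makes a correct move at every good configuration. We never need to determine which configurations are good.

### 5.1 A finite monitor

**Lemma 8.** There is a deterministic finite automaton with state set $Q$ and final states $F$ with the following property. Let $R(q)$ be its language from $q$. If $(q,n)$ is good, then $R(q)$ and $L(q,n)$ agree on all words of length at most $n$.

*Proof.* Let $\mathcal A_\infty$ be the finite automaton formed by the positive transitions, ignoring the counter. Each online strategy in $\mathcal A_\infty$ defines a language: the words on which its run accepts.

Order languages by their first difference in the length-lexicographic order of words. The language containing that word is the larger one. By compactness, the strategies from $q$ have a greatest language $R(q)$.

Choices after different first letters are independent. Therefore $a^{-1}R(q)=R(q')$ for some $a$-successor $q'$ of $q$. Choosing such a successor $q\cdot a$ for all $q$ and $a$ defines a deterministic automaton with languages $R(q)$.

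On words of length at most $n$, the runs of $\mathcal A$ from $(q,n)$ are those of $\mathcal A_\infty$ from $q$. If $(q,n)$ is good, a single strategy accepts all such words that have an accepting run. By maximality, $R(q)$ contains all of them, and it can contain no other word of length at most $n$. ∎

A *position* is now a triple $x=(q,r,n)$, where $r$ is the monitor state. There are $m=k^2$ positions per level. The $a$-successors of $x$ are the triples $(q',r\cdot a,n')$ such that $(q',n')$ is an $a$-successor of $(q,n)$. We put $L(x)=L(q,n)$, and call $x$ good if $(q,n)$ is good.

Define two winning times.

- $v^+(x)$ is the length of a shortest word in $L(x)\setminus R(r)$. It is the winning time when Adam chooses both letters and transitions, with targets $q\in F$, $r\notin F$.
- $v^-(x)$ is the winning time when Adam chooses letters and Eve chooses transitions, with targets $q\notin F$, $r\in F$.

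The value $v^-(x)$ is at most the length of a shortest word in $R(r)\setminus L(x)$. Equality holds when $x$ is good, because Eve can follow a resolver. Put
$$\operatorname{score}(x)=\bigl(v^-(x),-v^+(x)\bigr),\qquad \ell(x)=\min\bigl(v^-(x),v^+(x)\bigr),$$
and order scores lexicographically. Write $x\Rightarrow_a x'$ if $x'$ has the greatest score among the $a$-successors of $x$.

**From now on, the two positions in any pair have the same monitor state.** The following facts hold.

- **(S1)** If $x$ is good and $L(y)\subseteq L(x)$, then $\operatorname{score}(y)\le\operatorname{score}(x)$. This holds in each coordinate, by the descriptions through shortest words. In particular, correct moves are $\Rightarrow$-moves.
- **(S2)** Positions with equal scores are both accepting or both rejecting. Given $r$, acceptance is determined by whether $v^+$ or $v^-$ is zero.
- **(S3)** If $x\Rightarrow_a x'$, then $\ell(x')\ge\ell(x)-1$. Every move lowers $v^+$ by at most one. The same holds for $v^-$ here by (5), since $x'$ maximises $v^-$ among the $a$-successors.
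- **(S4)** If $(q,n)$ is good, then $\ell(q,q,n)>n$, by Lemma 8.

### 5.2 Breaking ties

Let $\succ$ be the least relation such that $x\succ y$ whenever one of the following holds:

1. $\operatorname{score}(x)>\operatorname{score}(y)$.
2. The scores are equal, and there are a letter $a$ and a move $x\Rightarrow_a x'$ such that $x'\succ y'$ for all moves $y\Rightarrow_a y'$.

Every pair in $\succ$ has a finite derivation. We do not need $\succ$ to be transitive.

**Lemma 9.** Suppose $x$ is good and $L(y)\subseteq L(x)$. Then $y\not\succ x$. If also $x\not\succ y$, then $y$ is good and $L(y)=L(x)$.

*Proof.* For the first claim, take a counterexample with a derivation of $y\succ x$ of least depth. By (S1), its last step uses rule 2, with some move $y\Rightarrow_a y'$. Take a correct move $x\Rightarrow_a x'$. Then $x'$ is good, $L(y')\subseteq L(x')$, and $y'\succ x'$ has a derivation of smaller depth. This is a contradiction.

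For the second claim, let $E$ be the set of all pairs $(x,y)$ with $x$ good, $L(y)\subseteq L(x)$ and $x\not\succ y$. By (S1) and rule 1, these pairs have equal scores.

Given $(x,y)\in E$ and a letter $a$, take a correct move $x\Rightarrow_a x'$. Since rule 2 does not apply, there is a move $y\Rightarrow_a y'$ with $x'\not\succ y'$. Also
$$L(y')\subseteq a^{-1}L(y)\subseteq a^{-1}L(x)=L(x'), \tag{8}$$
so $(x',y')\in E$.

Induction on word length, starting from (S2), gives $L(x)\subseteq L(y)$ for all pairs in $E$. So the two languages of each pair are equal, and the inclusions in (8) are equalities. By (G2), the second components of the pairs in $E$ are good. ∎

Fix an order on the transitions. Call a $\Rightarrow_a$-successor $y$ of $x$ *undominated* if no $\Rightarrow_a$-successor $y'$ of $x$ satisfies $y'\succ y$.

Define a strategy $\sigma$ as follows. In configuration $(q,n)$ on letter $a$, consider $x=(q,q,n)$. If $\ell(x)>n$ and there is an undominated successor, take the first transition that leads to one. Otherwise take the first enabled $a$-transition.

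Suppose $(q,n)$ is good. Then $\ell(x)>n$ by (S4). A correct successor $x'$ exists, and it is undominated by (S1) and the first part of Lemma 9. Every undominated successor $y$ satisfies $x'\not\succ y$, so it is correct by the second part. Thus **$\sigma$ is a resolver.**

### 5.3 The resolver is ultimately periodic

Apply Lemma 7 to $v^+$ and to $v^-$. By multiplying the two periods and taking maxima of the other constants, we obtain common constants $N,P,C\le2^{O(m^2)}$. Put
$$N'=N+m+PC(2C+4).$$
Call a pair of positions *close* if both levels are at least $N'$ and they differ by at most $2C+2$. A *shift* of a pair adds the same nonnegative multiple of $P$ to both levels.

**Lemma 10.** Let $(x,y)$ be close.

(a) The comparison of their scores ($<$, $=$ or $>$) is unchanged by shifts.

(b) If their scores are equal and $m\le\ell(x)<\infty$, then their levels differ by at most $2C$.

*Proof.* Let $v$ be either winning time, and let $n_x,n_y$ be the levels. If $\alpha(x)<\alpha(y)<\infty$, then these slopes differ by at least $1/P$, and
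$$v(y)-v(x)\ \ge\ n_y/P-C(2C+2)-2C\ >\ 0.$$
So different slopes decide the comparison of $v(x)$ with $v(y)$. This is also true if one slope is infinite. If the slopes are equal, a shift adds the same amount to both values or leaves both infinite. This proves (a).

For (b), choose $v$ with $v(x)=v(y)=\ell(x)$. By the above, the two slopes have a common finite value $\alpha$. By Lemma 7(a) the states are long in this game, so $\alpha\ge1$. Finally, Lemma 7(c) gives $\alpha|n_x-n_y|\le2C$. ∎

The $a$-successors of a position above level $N'$ are pairwise close. So, above level $N'$, the relation $\Rightarrow_a$ commutes with shifts.

**A small cut.** Put $t_0=C(N'+1)+1$. If $t_0\le\ell(x)<\infty$, then the level $n$ of $x$ satisfies
$$N'<n<\ell(x),$$
by parts (b) and (a) of Lemma 7. Hence at most $2mt_0$ positions have $t_0\le\ell<2t_0$. We can therefore choose $t\in[t_0,2t_0)$ such that **at most $2m$ positions have $\ell=t$.**

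Among the close pairs with equal scores, let $Z$ consist of those with $t<\ell<\infty$, and let $Z_0$ consist of those with $\ell=t$. Then $|Z_0|\le4m^2$.

Take $(x,y)\in Z$ and moves $x\Rightarrow_a x'$ and $y\Rightarrow_a y'$. By Lemma 10(b), the pair $(x',y')$ is close. By (S3), it falls into one of three cases.

1. Its scores differ. By Lemma 10(a), its membership in $\succ$ is then unchanged by shifts.
2. Both positions have $\ell=\infty$. By (S3), this persists under all further $\Rightarrow$-moves, so rule 1 never applies. Neither this pair nor any of its shifts belongs to $\succ$.
3. It belongs to $Z\cup Z_0$.

For $i\ge0$ let
$$\pi_i=\{z\in Z_0:\ z+iP\text{ belongs to }\succ\}.$$
There are $i<j\le2^{4m^2}$ with $\pi_i=\pi_j$. We claim that for every $z\in Z$,
$$z+iP\text{ belongs to }\succ\quad\iff\quad z+jP\text{ belongs to }\succ. \tag{9}$$

For the forward direction, use induction on the depth of the derivation for $z+iP$. Its scores are equal, so the last step uses rule 2. The corresponding $\Rightarrow$-moves at $z+jP$ are the shifted ones. Each premise transfers as follows: in case 1 by Lemma 10(a), in $Z_0$ because $\pi_i=\pi_j$, and in $Z$ by induction. No premise falls under case 2. The converse is symmetric, which proves (9).

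Now let $x=(q,q,n)$ with $n>t$. By Lemma 7(a), whether $\ell(x)>n$ depends only on $q$. If it fails, $\sigma$ uses its fixed default choice at all these levels.

If it holds, then by (S3) all $\Rightarrow_a$-successors of $x$ have $\ell>t$. They have equal scores and are pairwise close. So every pair of them lies in $Z$ or falls under case 2. By (9), the same transitions lead to undominated successors from $x+iP$ and from $x+jP$.

Thus $\sigma$ is periodic from level $N^*=t+1+iP$ on, with period $P^*=(j-i)P$. Both numbers are at most $2^{O(m^2)}=2^{O(k^4)}$.

A deterministic OCA simulates $\sigma$ by keeping $q$, $\min(n,N^*)$ and $n\bmod P^*$ in its state, and $\max(n-N^*,0)$ in its counter. This proves Theorem 3. ∎

## 6. Algorithms and a lower bound

We use two results on deterministic OCA. Two inequivalent ones are distinguished by a word of length polynomial in their size [BGJ], and regularity of their languages is decidable [BG].

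**Corollary 11.** For OCA promised to be HD, determinisation is computable in exponential space, equivalence is decidable in exponential time, and regularity is decidable.

*Proof.* Enumerate all ultimately periodic strategies within the bounds of Theorem 3. Each gives a deterministic OCA of exponential size whose language is contained in $L(\mathcal A)$. At least one of them accepts $L(\mathcal A)$.

Keep a current candidate and compare it with each new one. If they differ, find a distinguishing word and keep the candidate that accepts it. A candidate with language $L(\mathcal A)$ wins against every inequivalent candidate, so the final candidate is correct. This uses exponential space, and it also reduces regularity to the deterministic case.

For equivalence, Theorem 3 and [BGJ] give an exponential bound $D$ on the length of a shortest word distinguishing two HD-OCA $\mathcal A$ and $\mathcal B$. Consider the following $D$-round game. Adam chooses transitions of $\mathcal A$, and Eve answers with equally labelled transitions of $\mathcal B$. She must be in a final state whenever he is.

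Since $\mathcal B$ has a resolver, Eve wins exactly when all words of $L(\mathcal A)$ of length at most $D$ belong to $L(\mathcal B)$. The game has exponential size. Solving it in both directions decides equivalence. ∎

Inclusion cannot be added to this list, since it is undecidable already for deterministic OCA [Val].

**Proposition 12.** For infinitely many $k$ there is a $k$-state HD one-counter net for which every equivalent deterministic OCA has $2^{\Omega(\sqrt{k\log k})}$ states.

*Proof.* For an integer $p\ge2$, put $f_p(n)=2n$ if $p$ divides $n$, and $f_p(n)=2n+1$ otherwise. This function is strictly increasing, and its range is periodic modulo $2p$.

Consider a cycle of $2p$ final states reading $b$'s. It decrements exactly when the number of $b$'s already read lies in the range of $f_p$. From counter value $n$, it accepts $b^j$ exactly when $j\le f_p(n)$.

Let $\Pi$ be the product of the primes $p\le y$, so that $f=f_\Pi$ is the maximum of these $f_p$. Our net counts $a$'s and, on reading $\#$, chooses one of the prime cycles. It accepts $\{a^n\#b^j:j\le f(n)\}$. It is HD because $n$ is known at the only choice. It has $k=1+2\sum_{p\le y}p$ states.

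Suppose a deterministic OCA with $s$ states accepts this language. Its configurations after the words $a^n$ are pairwise distinct. So on $a$'s it eventually repeats a cycle of positive transitions, of some length $u\le s$ and with some gain $g\ge1$.

Fix a large multiple $n$ of $\Pi$. While reading $b$'s after $a^n\#$, the automaton enters a cycle of final states before its counter can reach zero. Let this cycle have length $u'$. It must lower the counter by some $g'\in[1,s]$, since otherwise arbitrarily many $b$'s would be accepted.

Adding $ug'$ letters $a$ raises the counter by $gg'$, which is consumed by $g$ more turns of the second cycle. Hence $f(n+iug')=f(n)+igu'$ for all $i\ge0$. Since $f(x)-2x$ is bounded, $gu'=2ug'$. It follows that $f(n+ug')=2(n+ug')$, so $\Pi$ divides $ug'\le s^2$.

The prime number theorem gives $\log\Pi=\Theta(y)=\Theta(\sqrt{k\log k})$. ∎
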